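\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Common zeros of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the generalized Riemann hypothesis, we prove that the $L$-functions of two distinct primitive Dirichlet characters share at most $\frac{30}{47}$ of their zeros, counted with multiplicity. The previous bound, due to Conrey, Ghosh and Gonek, was $\frac23$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a problem studied by Conrey, Ghosh and Gonek \cite{CGG87}: how many zeros can two Dirichlet $L$-functions share? Fix distinct primitive characters $\chi_1,\chi_2$ of moduli $q_1,q_2\ge1$. Put $L_j(s)=L(s,\chi_j)$, and let $m_j(\rho)$ be the order of vanishing of $L_j$ at $\rho$. Define
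\[
C(T)=\sum_{0<\im\rho\le T}\min\big(m_1(\rho),m_2(\rho)\big),\qquad N(T)=\frac{T}{2\pi}\log T .
\]
Each $L_j$ has $(1+o(1))N(T)$ zeros up to height $T$, and it is conjectured that $C(T)=0$. It was shown in \cite{CGG87}, on the Riemann hypothesis, that a nonprincipal $L$-function is nonzero at one third or more of the zeros of $\zeta(s)$. Under the Riemann hypothesis for all Dirichlet $L$-functions (GRH), the same method gives $C(T)\le(\frac23+o(1))N(T)$ for every pair. We know of no later improvement of this constant. We prove the following.

\begin{theorem}\label{thm:main}
Assume GRH, and let $\eps>0$. For all sufficiently large $T$,
\[
C(T)\le\Big(\frac{30}{47}+\eps\Big)N(T).
\]
\end{theorem}

Equivalently, $L_1/L_2$ has at least $(\frac{17}{47}-o(1))N(T)$ zeros up to height $T$, and as many poles, counted with multiplicity. Here $\frac{17}{47}=0.3617\ldots$. The theorem also applies to the Hurwitz zeta-function $\zeta(s,a)$, which has $(1+o(1))N(T)$ zeros up to height $T$.

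\begin{corollary}\label{cor:hurwitz}
Assume GRH, and let $a\in\{\frac13,\frac23,\frac14,\frac34\}$. Counted with multiplicity, at most $(\frac{30}{47}+o(1))N(T)$ zeros of $\zeta(s,a)$ with $0<\im s\le T$ lie on the critical line.
\end{corollary}

The first positive proportion of unshared zeros was obtained, unconditionally, by Fujii \cite{Fuj}. Murty and Murty \cite{MM} considered the question in the Selberg class. Bombieri and Perelli \cite{BP}, who count multiplicities as we do, extended Fujii's theorem to general $L$-functions of equal degree under orthogonality and zero-density hypotheses. See \cite{BL} for recent work on unshared zeros. Gonek \cite{Gon81} connected the problem with the Hurwitz zeta-function. He proved the bound of Corollary \ref{cor:hurwitz} unconditionally with an unspecified constant less than $1$.

Theorem \ref{thm:main} falls well short of the conjecture. Note also that a double zero of $L_1$ which is a simple zero of $L_2$ contributes one shared and one unshared zero. So the theorem improves what \cite{CGG87} gives for $C(T)$, but it does not by itself improve the count of zeros $\rho$ of $L_1$ with $L_2(\rho)\neq0$.

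{\bf Convention.} GRH is assumed from now on. We write $\LL=\log T$ and $e(x)=e^{2\pi ix}$. The letter $\eps$ stands for a small positive number, not necessarily the same in different places. Implied constants may depend on $\eps$, on the two characters, and on fixed smooth weights.

\section{The idea and a sketch of the proof}

Let $M_j$ be a mollifier for $L_j$ of length $M=T^\theta$, where $\theta<\frac12$. The argument of \cite{CGG87} may be put as follows. The function $1-c_1L_2M_2$ equals $1$ at each common zero. Its mean square over the zeros of $L_1$ is $(1-c_1)^2+c_1^2/\theta$. The minimum of this is $1/(1+\theta)$, which tends to $\frac23$.

This does not use the fact that a common zero is also counted in a second average, over the zeros of $L_2$. Suppose that $X_1+X_2=2$ at every common zero. Then $|X_1|^2+|X_2|^2\ge2$ there, and so, over any range of heights,
\begin{equation}\label{two-squares}
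2\sum_\rho\min\big(m_1(\rho),m_2(\rho)\big)\le\sum_\rho m_1(\rho)|X_1(\rho)|^2+\sum_\rho m_2(\rho)|X_2(\rho)|^2 .
\end{equation}
We may now add any function to $X_1$, provided that we subtract it from $X_2$. Nothing needs to be known about its values at the common zeros. It is useful if its means over the two sets of zeros differ.

The functions we use are smoothed versions of
\[
J_j(s)=\frac1{\LL}\sum_{n\le T^\vartheta}\frac{\chi_j(n)}{n^s}\sum_{\substack{k\mid n\\ k>M}}\mu(k)\log\frac kM,\qquad \theta<\vartheta<1 .
\]
These are built from the part of the M\"obius function that the mollifier cannot reach. We take
\begin{equation}\label{X}
X_1=1-c_1L_2M_2+c_2(J_2-J_1),\qquad X_2=1-c_1L_1M_1+c_2(J_1-J_2).
\end{equation}
Put $\ell=\vartheta-\theta$. Over the zeros of $L_1$, the polynomial $J_1$ turns out to have mean $\ell^2/2$, while $J_2$ has mean $0$. Both have mean square $\ell^2/2$, and they are uncorrelated with each other and with $L_2M_2$. The mean square of $X_1$ is therefore
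\begin{equation}\label{S}
\mathcal S=(1-c_1)^2+\frac{c_1^2}{\theta}-(1-c_1)c_2\ell^2+c_2^2\ell^2 .
\end{equation}
The negative term is the source of the improvement.

The main work is to evaluate the mixed moments of $L_jM_j$ with Dirichlet polynomials of length nearly $T$. Xu \cite{Xu}, studying simple zeros of $\zeta(s)$, placed a mollified function and such a long polynomial in one square. He observed that the mixed moment is accessible because only the mollifier variable occurs as a modulus, and we rely on the same observation. His polynomial is useful because its real part obeys a one-sided bound at multiple zeros, whereas ours cancels between the two squares in \eqref{two-squares}. Pieces of unequal lengths with separately optimized weights appear in the work of Khan, Mili\'cevi\'c and Ngo \cite{KMN} on central values. Our treatment of sums over zeros follows \cite{Gon84,CGG98}, and the Fourier expansion of the weights is as in \cite[Appendix D]{GT}.

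\section{Mollified moments}

\subsection{Admissible weights}
We use two kinds of smooth real functions $G(x,u)$ on $[0,\infty)^2$. For some fixed $\delta>0$:
\begin{itemize}
\item[(I)] $G(x,u)=Q(u)$, where $Q(u)=0$ for $u\ge\frac12-\delta$;
\item[(II)] $G(x,u)=0$ for $x+u\ge1-\delta$.
\end{itemize}
A sum of such functions is called \emph{admissible}. Set
\[
H_j[G](s)=\sum_{l,k\ge1}\frac{\chi_j(lk)\mu(k)}{(lk)^s}\,G\Big(\frac{\log l}{\LL},\frac{\log k}{\LL}\Big),\qquad DG=\frac{\partial G}{\partial u}-\frac{\partial G}{\partial x}.
\]
For type (I) this is $L_j(s)$ times a mollifier, which gives its continuation. For type (II) it is a Dirichlet polynomial of length at most $T^{1-\delta}$.

Let $c=1+1/\LL$ and $\overline H(s)=\overline{H(\bar s)}$. For $T/2\le T_1<T_2\le3T$ put
\[
I(F,H)=\int_{T_1}^{T_2}F(c+it)\overline H(1-c-it)\,dt .
\]
We also write
\[
P_j=\frac1{\LL}\frac{L_j'}{L_j},\qquad (Vh)(x,u)=\int_0^uh(x,y)\,dy-\int_0^xh(y,u)\,dy .
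\]
The symbol $\iint$ denotes integration over $[0,1]^2$, and $\mathbf 1$ is an indicator.

\begin{lemma}\label{lem:cont}
Let $G,G_0$ be admissible and $j,j_0,j_1\in\{1,2\}$. Put $H=H_j[G]$ and $H_0=H_{j_0}[G_0]$. Uniformly in $T_1,T_2$,
\begin{align*}
I(H_0,H)&=(T_2-T_1)\Big(G_0(0,0)G(0,0)+\mathbf 1_{j_0=j}\iint DG_0\cdot DG\Big)+o(T),\\
I(P_{j_1}H_0,H)&=(T_2-T_1)\mathbf 1_{j_1=j}\iint\big(G_0(0,0)+\mathbf 1_{j_0=j}VDG_0\big)DG+o(T).
\end{align*}
\end{lemma}

The proof occupies the next three subsections, with the power-saving estimates postponed to Section \ref{sec:error}. By linearity we may suppose that each of $G,G_0$ is of type (I) or (II). We abbreviate $\chi=\chi_j$ and $q=q_j$.

\subsection{Reduction to ratios}
Extend $Q$, or a weight $G$ of type (II), to a smooth compactly supported function on $\mathbb R$ or $\mathbb R^2$. Fourier inversion applied to $e^uQ$ or $e^{x+u}G$ gives
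\begin{equation}\label{fourier}
G(x,u)=\int e^{-\alpha x-\beta u}\,d\nu(\alpha,\beta),\qquad DG(x,u)=\int(\alpha-\beta)e^{-\alpha x-\beta u}\,d\nu(\alpha,\beta).
\end{equation}
Here $\nu$ is a fixed complex measure with all absolute moments finite. On its support $\re\beta=1$, while $\alpha=0$ for type (I) and $\re\alpha=1$ for type (II). Let $d\nu_0(\alpha_0,\beta_0)$ be the corresponding measure for $G_0$.

For $|\eta|\le\frac12$ consider
\begin{equation}\label{F}
F(s)=\frac{L_{j_1}(s+\eta/\LL)}{L_{j_1}(s)}\cdot\frac{L_{j_0}(s+\alpha_0/\LL)}{L_{j_0}(s+\beta_0/\LL)}=\sum_{n\ge1}\frac{f(n)}{n^s}.
\end{equation}
The function $f$ is multiplicative, and $|f(n)|\le d_4(n)n^{1/(2\LL)}$. On $\re s=c$ we have
\begin{equation}\label{recover}
H_0=\int F\big|_{\eta=0}\,d\nu_0,\qquad P_{j_1}H_0=\int\frac{\partial F}{\partial\eta}\Big|_{\eta=0}\,d\nu_0 .
\end{equation}
Define
\[
\Phi(z)=\Big(\frac z{z+\eta}\Big)^{\mathbf 1_{j_1=j}}\Big(\frac{z+\beta_0}{z+\alpha_0}\Big)^{\mathbf 1_{j_0=j}},\qquad\Psi(z,\beta)=\frac{\Phi(z)}{\Phi(\beta)} .
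\]
Let $F(s,\psi)$ be the continuation of $\sum f(n)\psi(n)n^{-s}$. The character $\chi_1\overline\chi_2$ is nonprincipal, so its $L$-function is holomorphic and nonzero at $1$. Consequently
\begin{equation}\label{near1}
F(1+z/\LL,\overline\chi)=\Phi(z)\big(1+O(\LL^{-1+\eps})\big)\qquad(z,\alpha_0,\beta_0\ll\LL^\eps).
\end{equation}

Let $\Gamma$ consist of the circle $|z|=\frac34$ and, if $\alpha_0\ne0$, the circle $|z+\alpha_0|=\frac18$, both positively oriented. It winds once around each of $0,-\eta,-\alpha_0$ and stays at distance at least $\frac18$ from them. It lies in $-\frac98\le\re z\le\frac34$. Put
\[
\mathcal V(\Psi)=\begin{cases}\displaystyle\int\frac1{2\pi i}\oint_\Gamma\Psi(z,\beta)\frac{\beta e^z}{z(\beta-z)}\,dz\,d\nu&\text{if $G$ is of type (I),}\\[3mm]
\displaystyle\int\Psi(\alpha,\beta)\,d\nu&\text{if $G$ is of type (II).}\end{cases}
\]
We shall prove that, uniformly for $|\eta|=\frac12$,
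\begin{align}
\label{crude}I(F,H)&\ll T\LL^{O(1)}&&(|\alpha_0|,|\beta_0|\le T),\\
\label{fine}I(F,H)&=(T_2-T_1)\mathcal V(\Psi)+O(T\LL^{-1+\eps})&&(|\alpha_0|,|\beta_0|\le\LL^\eps).
\end{align}

We first deduce Lemma \ref{lem:cont} from these. Both $I(F,H)$ and $\mathcal V(\Psi)$ are holomorphic in $|\eta|<\frac34$. By Cauchy's formula, \eqref{crude} and \eqref{fine} hold for their values and $\eta$-derivatives at $\eta=0$. We integrate these against $\nu_0$, as in \eqref{recover}. Shifts exceeding $\LL^\eps$ contribute $o(T)$, by the decay of $\nu_0$, by \eqref{crude}, and by the trivial bound $I(F,H)\ll T^3$ for shifts exceeding $T$. The main terms grow polynomially in the shifts, so the range can be completed again.

It remains to identify the main terms. Write
\[
\widehat h(z,\beta)=\int_0^\infty\!\!\int_0^\infty h(x,u)e^{-zx-\beta u}\,dx\,du,\qquad h_0=\mathbf 1_{j_0=j}(\alpha_0-\beta_0)e^{-\alpha_0x-\beta_0u}.
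\]
We have $\widehat{Vh}=(\beta^{-1}-z^{-1})\widehat h$ and
\[
(z+\beta_0)(\beta+\alpha_0)-(z+\alpha_0)(\beta+\beta_0)=(z-\beta)(\alpha_0-\beta_0).
\]
It follows that, at $\eta=0$,
\[
\Psi=1+(z-\beta)\widehat h_0,\qquad\frac{\partial\Psi}{\partial\eta}=\mathbf 1_{j_1=j}\Big(\frac1\beta-\frac1z\Big)\Psi=(z-\beta)\widehat h_1,
\]
where $h_1=\mathbf 1_{j_1=j}(1+Vh_0)$. Moreover
\begin{equation}\label{evalV}
\mathcal V(1)=G(0,0),\qquad\mathcal V\big((z-\beta)\widehat h\big)=\iint h\cdot DG\qquad(h=h_0,h_1).
\end{equation}
For type (II) this is immediate from \eqref{fourier}. For type (I), the first formula comes from the residue at $z=0$. For the second, $\widehat h$ is a rational function of $z$ vanishing at infinity, with all its poles inside $\Gamma$. Laplace inversion gives
\[
-\frac{\beta}{2\pi i}\oint_\Gamma\widehat h(z,\beta)\frac{e^z}z\,dz=-\beta\int_0^1\!\!\int_0^\infty h(x,u)e^{-\beta u}\,du\,dx,
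\]
and we apply \eqref{fourier}. Integration of \eqref{evalV} against $\nu_0$ now yields the two formulas of the lemma.

\subsection{The long polynomial}
We prove \eqref{crude} and \eqref{fine} for $G$ of type (II). By Lemma \ref{lem:diag} and \eqref{fourier},
\[
I(F,H)=(T_2-T_1)\int W(\alpha,\beta)\,d\nu+O(T^{1-\delta+\eps}),
\]
where
\[
W(\alpha,\beta)=\sum_{n\ge1}\frac{f(n)\overline\chi(n)}n\sum_{lk=n}\frac{\mu(k)}{l^{\alpha/\LL}k^{\beta/\LL}} .
\]
Taking absolute values gives $W\ll\LL^8$. This proves \eqref{crude} and allows us to restrict to $|\alpha|,|\beta|\le\LL^\eps$. Comparing Euler factors, we find
\[
W(\alpha,\beta)=E\cdot\frac{F(1+\alpha/\LL,\overline\chi)}{F(1+\beta/\LL,\overline\chi)} .
\]
Here $E$ is an Euler product with factors $1+O(p^{-3/2})$. It is holomorphic in $(\alpha,\beta,\alpha_0,\beta_0,\eta)/\LL$ on a fixed neighbourhood of the origin. At the origin all its factors equal $1$, so $E=1+O(\LL^{-1+\eps})$. Together with \eqref{near1}, this proves \eqref{fine}.

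\subsection{The mollified $L$-function}
Now let $G=Q(u)$ be of type (I). Put $Q_k=Q(\log k/\LL)$ and $F(s)L(s,\chi)=\sum\lambda(n)n^{-s}$. For a character $\psi$ modulo $r$ define
\begin{equation}\label{Dpsi}
\tau(\overline\psi,n)=\sum_{a\bmod r}\overline\psi(a)e\Big(\frac{an}r\Big),\qquad\mathcal D_\psi(s)=\frac1{\varphi(r)}\sum_{n\ge1}\frac{\lambda(n)\tau(\overline\psi,-n)}{n^s},
\end{equation}
and let $\tau(\overline\psi)=\tau(\overline\psi,1)$. Corollary \ref{cor:error} will show that
\begin{multline}\label{residues}
I(F,H)=\tau(\overline\chi)\sum_k\mu(k)\overline\chi(k)Q_k\sum_\psi\int_{T_1}^{T_2}\frac1{2\pi i}\oint\mathcal D_\psi(s)\Big(\frac{qkt}{2\pi}\Big)^{s-1}ds\,dt\\+O(T^{1-\delta+\eps}).
\end{multline}
Here $s=1+z/\LL$ with $z\in\Gamma$, and $\psi$ runs over the characters modulo $qk$ induced by $\overline\chi_1$ or $\overline\chi_2$.

Fix $\chi^*\in\{\chi_1,\chi_2\}$, of modulus $q^*$, and consider the terms with $\overline\psi$ induced by $\chi^*$. They require $k$ to be squarefree and coprime to $q$, with $q^*\mid qk$. Let $k_0$ be the largest divisor of $q^*$ coprime to $q$, and let $r_0=qk_0$. If any such $k$ exist, they are exactly the numbers $k=k_0m$ with $m$ squarefree and coprime to $r_0$. The Chinese remainder theorem gives
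\[
\tau(\overline\psi,-n)=\chi^*(m)\tau_0(-n)c_m(n),\qquad\tau_0(n)=\sum_{\substack{a\bmod r_0\\(a,r_0)=1}}\chi^*(a)e\Big(\frac{an}{r_0}\Big),
\]
where $c_m$ is the Ramanujan sum. Define
\[
\kappa(s)=\frac1{\varphi(r_0)}\sum_{d\mid r_0^\infty}\frac{\lambda(d)\tau_0(-d)}{d^s},\qquad B(s)=\sum_{(n,r_0)=1}\frac{\lambda(n)\overline{\chi^*}(n)}{n^s},
\]
and let $B_p(s)$ be the Euler factor of $B(s)$ at $p$. Since $c_p(n)$ equals $p-1$ or $-1$ according as $p\mid n$ or not,
\[
m^{s-1}\mathcal D_\psi(s)=\chi^*(m)\kappa(s)B(s)\prod_{p\mid m}g_s(p),\qquad g_s(p)=p^{s-1}\Big(1-\frac{p}{(p-1)B_p(s)}\Big).
\]
We insert \eqref{fourier} and sum over $m$. The contribution of $\chi^*$ to \eqref{residues} becomes
\begin{equation}\label{contribution}
\tau(\overline\chi)\mu(k_0)\overline\chi(k_0)\int_{T_1}^{T_2}\!\!\int\frac{k_0^{-\beta/\LL}}{2\pi i}\oint_\Gamma\kappa(s)B(s)Z(s,\beta)\Big(\frac{r_0t}{2\pi}\Big)^{z/\LL}\frac{dz}{\LL}\,d\nu\,dt,
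\end{equation}
where
\[
Z(s,\beta)=\prod_{p\nmid r_0}\Big(1-\frac{\overline\chi\chi^*(p)g_s(p)}{p^{\beta/\LL}}\Big).
\]
For $p\nmid r_0$ we have
\begin{equation}\label{gp}
\overline\chi\chi^*(p)g_s(p)=\frac{1+f(p)\overline\chi(p)-\overline\chi\chi^*(p)p^{z/\LL}}p+O(p^{-3/2}).
\end{equation}
As $\re z\le\frac34$ and $\re\beta=1$, the sum over $m$ converges absolutely and $Z\ll\LL^{O(1)}$. On the contour we also have $\kappa(s)\ll1$ and, by \eqref{GRH2} below, $B(s)\ll\LL^{O(1)}$. This proves \eqref{crude} and allows us to restrict to $|\beta|\le\LL^\eps$.

Now let $|\alpha_0|,|\beta_0|\le\LL^\eps$. By \eqref{gp},
\[
Z(s,\beta)=E^*\cdot\frac{L(1+(\beta-z)/\LL,\overline\chi\chi^*)}{L(1+\beta/\LL,\overline\chi\chi)\,F(1+\beta/\LL,\overline\chi)},
\]
where $E^*$ is an Euler product, holomorphic and bounded for $(z,\beta,\alpha_0,\beta_0,\eta)/\LL$ in a fixed neighbourhood of the origin.

Suppose that $\chi^*\ne\chi$. The numerator is then bounded, so $Z\ll\LL^{-1+\eps}$. Up to finitely many Euler factors, $B(s)$ equals $L(s,\chi\overline{\chi^*})F(s,\overline{\chi^*})$, which is $O(\LL^\eps)$ on the contour by \eqref{near1} for $\chi^*$. Hence \eqref{contribution} is $O(T\LL^{-2+\eps})$.

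Suppose that $\chi^*=\chi$. Then $k_0=1$ and $\tau_0(-d)=\overline\chi(-d)\tau(\chi)$, so $\tau(\overline\chi)\kappa(s)=q/\varphi(q)$. At the origin $g_s(p)=0$ and every factor of $E^*$ equals $1$. Also $B(s)=L(s,\chi\overline\chi)F(s,\overline\chi)$. By \eqref{near1}, up to factors $1+O(\LL^{-1+\eps})$, the quantities $B(s)$, $Z(s,\beta)$ and $(qt/2\pi)^{z/\LL}$ are respectively
\[
\frac{\varphi(q)}q\frac{\LL}z\Phi(z),\qquad\frac{\beta}{(\beta-z)\Phi(\beta)},\qquad e^z .
\]
Thus \eqref{contribution} equals $(T_2-T_1)\mathcal V(\Psi)+O(T\LL^{-1+\eps})$. This proves \eqref{fine} and completes the proof of Lemma \ref{lem:cont}. \qed

\subsection{Moments over the zeros}
As usual, choose $T_1\in[T-1,T]$ and $T_2\in[2T,2T+1]$ at distance $\gg1/\LL$ from all ordinates of zeros of $L_1L_2$. On these two horizontal lines, $L_j'/L_j\ll\LL^2$ for $-1\le\re s\le2$.

\begin{lemma}\label{lem:discrete}
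Let $G_1,G_2$ be admissible, and put $X=H_1[G_1]+H_2[G_2]$ and $A=G_1(0,0)+G_2(0,0)$. For $j=1,2$, as $T\to\infty$,
\begin{multline*}
\frac1{N(T)}\sum_{T_1<\im\rho<T_2}m_j(\rho)|X(\rho)|^2\longrightarrow A^2+2A\iint DG_j+\iint\big((DG_1)^2+(DG_2)^2\big)\\
+\int_0^1\Big(\int_0^1DG_j\,du\Big)^2dx-\int_0^1\Big(\int_0^1DG_j\,dx\Big)^2du .
\end{multline*}
\end{lemma}

\begin{proof}
By GRH, $|X(\rho)|^2=X(\rho)\overline X(1-\rho)$. We integrate $\frac{L_j'}{L_j}(s)X(s)\overline X(1-s)$ around the rectangle $1-c\le\re s\le c$, $T_1\le\im s\le T_2$. The convexity bound gives $X(s)\ll T^{(1-\delta)(1-\re s)+\eps}$ there, so $X(s)\overline X(1-s)\ll T^{1-\delta+\eps}$. The horizontal sides are therefore negligible. On the left side we use
\[
-\frac{L_j'}{L_j}(1-c+it)=\log\frac{q_jt}{2\pi}+\overline{\frac{L_j'}{L_j}(c+it)}+O\Big(\frac1t\Big).
\]
The error term contributes $O(T^{1-\delta+\eps})$. Since Lemma \ref{lem:cont} is uniform in the endpoints, integration by parts lets us replace $\log(q_jt/2\pi)$ by $\LL$ at a cost $O(T)$. The sum over zeros is thus
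\[
\frac{\LL}{2\pi}\Big(\overline{I(X,X)}+2\re I(P_jX,X)\Big)+O(T).
\]
Now apply Lemma \ref{lem:cont} and the identity
\[
2\iint h\cdot Vh=\int_0^1\Big(\int_0^1h\,du\Big)^2dx-\int_0^1\Big(\int_0^1h\,dx\Big)^2du.\qedhere
\]
\end{proof}

\subsection{Proportion of common zeros}

\begin{lemma}\label{lem:prop}
Let $0<\theta<\frac12$, $\theta<\vartheta<1$ and $\ell=\vartheta-\theta$. For all real $c_1,c_2$, with $\mathcal S$ as in \eqref{S},
\[
\limsup_{T\to\infty}\frac{C(T)}{N(T)}\le\mathcal S .
\]
\end{lemma}

\begin{proof}
Take smooth real functions $Q,v,w$ on $[0,\infty)$ with $Q(0)=w(0)=1$ and
\[
Q(u)=0\ \ (u\ge\theta),\qquad v(u)=0\ \ (u\le\theta),\qquad w(u)=0\ \ (u\ge\vartheta).
\]
Define $L_jM_j=H_j[Q(u)]$ and $J_j=H_j[v(u)w(x+u)]$, and let $X_1,X_2$ be as in \eqref{X}. Then $X_1+X_2=2$ at each common zero, so \eqref{two-squares} holds.

By M\"obius inversion, $H_j[w(x+u)]=1$. Hence $X_1$ has the form required in Lemma \ref{lem:discrete}, with
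\[
A=1-c_1,\qquad DG_1=-c_2h,\qquad DG_2=-c_1Q'(u)+c_2h,
\]
where $h(x,u)=v'(u)w(x+u)$. Note that $Q'(u)h(x,u)=0$. The mean square of $X_1$ over the zeros of $L_1$ therefore tends to
\begin{multline}\label{smoothS}
(1-c_1)^2+c_1^2\int_0^\theta Q'(u)^2du-2(1-c_1)c_2\iint h+2c_2^2\iint h^2\\
+c_2^2\int_0^1\Big(\int_0^1h\,du\Big)^2dx-c_2^2\int_0^1\Big(\int_0^1h\,dx\Big)^2du .
\end{multline}
By symmetry, so does the mean square of $X_2$ over the zeros of $L_2$. Summing \eqref{two-squares} over dyadic ranges shows that $\limsup C(T)/N(T)$ is at most \eqref{smoothS}.

Finally let $Q'$ tend to $-1/\theta$ in $L^2[0,\theta]$. Let $v'$ and $w$ tend, boundedly and almost everywhere, to the indicators of $[\theta,\infty)$ and $[0,\vartheta]$. Then $h$ tends to the indicator of the triangle $x\ge0$, $u\ge\theta$, $x+u\le\vartheta$, whose area is $\ell^2/2$. The last two integrals in \eqref{smoothS} both tend to $\ell^3/3$ and cancel. The limit of \eqref{smoothS} is $\mathcal S$.
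\end{proof}

\section{Error terms}\label{sec:error}

In this section $F$ is given by \eqref{F}, with $|\eta|=\frac12$ and $|\alpha_0|,|\beta_0|\le T$. All estimates are uniform in these parameters. As before, $H=H_j[G]$, $\chi=\chi_j$ and $q=q_j$.

\begin{lemma}\label{lem:diag}
If $G$ is of type (II) and $H(s)=\sum b(n)n^{-s}$, then
\[
I(F,H)=(T_2-T_1)\sum_n\frac{f(n)\overline{b(n)}}n+O(T^{1-\delta+\eps}).
\]
\end{lemma}

\begin{proof}
We integrate term by term. Since $b(n)\ll d(n)$, the off-diagonal terms contribute
\[
\ll\sum_{n\le T^{1-\delta}}d(n)\sum_{m\ne n}\frac{d_4(m)}{m^{1+1/(2\LL)}|\log(m/n)|}.
\]
In the inner sum, the terms with $n/2\le m\le2n$ give $O(T^\eps)$ and the others give $O(\LL^4)$.
\end{proof}

For type (I) we need Gonek's stationary phase lemma (\cite[Lemma 2]{Gon84}; see also \cite[Lemma 1]{CGG98}). Put $\Delta(s)=(2\pi)^{-s}\Gamma(s)e^{-\pi is/2}$. The lemma states that, for $y>0$,
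\begin{multline}\label{gonek}
\frac1{2\pi}\int_{T_1}^{T_2}\Delta(c+it)y^{-c-it}dt=e(-y)\mathbf 1_{T_1<2\pi y\le T_2}\\
+O\Big(y^{-c}\Big(T^{1/2}+\sum_{a=1,2}\frac{T^{3/2}}{|T_a-2\pi y|+T^{1/2}}\Big)\Big).
\end{multline}

\begin{lemma}\label{lem:transform}
If $G=Q(u)$ is of type (I), then
\[
I(F,H)=2\pi\tau(\overline\chi)\sum_k\frac{\mu(k)\overline\chi(k)Q_k}{qk}\sum_{qkT_1<2\pi n\le qkT_2}\lambda(n)e\Big(-\frac n{qk}\Big)+O(T^{1-\delta+\eps}).
\]
\end{lemma}

\begin{proof}
For $s=c+it$ the functional equation reads
\[
L(1-s,\overline\chi)=\tau(\overline\chi)q^{s-1}\Delta(s)L(s,\chi)\big(1+O(e^{-\pi t})\big).
\]
We insert this, expand the Dirichlet series, and apply \eqref{gonek} with $y=n/(qk)$. The error for a given $k$ is
\[
\ll\sum_n\frac{|\lambda(n)|}{n^c}\Big(T^{1/2}+\sum_{a=1,2}\frac{T^{3/2}}{|T_a-2\pi n/(qk)|+T^{1/2}}\Big).
\]
We have $|\lambda(n)|\le d_5(n)n^{1/(2\LL)}$. The terms with $2\pi n/(qk)\notin[T/4,4T]$ give $O(T^{1/2}\LL^5)$. The remaining terms give $\ll(kT)^{-1}\cdot kT^{3/2+\eps}=T^{1/2+\eps}$. There are at most $T^{1/2-\delta}$ values of $k$.
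\end{proof}

We recall two standard consequences of GRH (see \cite[Section 5.7]{IK}). Let $\psi$ be a character of modulus at most $T^{O(1)}$, and let $|\im s|\le T^{O(1)}$ and $|s-1|\gg1/\LL$. Then
\begin{align}
\label{GRH1}L(s,\psi)^{\pm1}&\ll T^\eps&&(\re s\ge\tfrac12+\eps),\\
\label{GRH2}L(s,\psi)^{\pm1}&\ll\LL^{O(1)}&&(\re s\ge1-2/\LL).
\end{align}
For the exponent $-1$ the condition on $|s-1|$ is unnecessary.

\begin{lemma}\label{lem:additive}
For $1\le r\le T$ and $1\le x\le T^2$,
\[
\sum_{n\le x}\lambda(n)e\Big(-\frac nr\Big)=\sum_\psi\frac1{2\pi i}\oint\mathcal D_\psi(s)\frac{x^s}s\,ds+O\big((rx)^{1/2}T^\eps\big).
\]
Here $s=1+z/\LL$ with $z\in\Gamma$, and $\psi$ runs over the characters modulo $r$ induced by $\overline\chi_1$ or $\overline\chi_2$.
\end{lemma}

\begin{proof}
By orthogonality and \eqref{Dpsi}, the generating series of the left side is $\sum_{\psi\bmod r}\mathcal D_\psi(s)$. Writing $n=dm$ with $d\mid r^\infty$ and $(m,r)=1$, we get
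\[
\mathcal D_\psi(s)=\frac{F(s,\psi)L(s,\chi\psi)}{\varphi(r)}\sum_{d\mid r^\infty}\frac{\lambda(d)\tau(\overline\psi,-d)}{d^s}.
\]
By GRH this is holomorphic in $\re s\ge\frac12+\eps$ unless $\chi_1\psi$ or $\chi_2\psi$ is principal. In those cases its poles are among the points $s=1+z/\LL$ with $z\in\{0,-\eta,-\alpha_0\}$.

Parseval's identity gives $\sum_\psi|\tau(\overline\psi,-d)|^2=\varphi(r)^2$, so $\sum_\psi|\tau(\overline\psi,-d)|\le\varphi(r)^{3/2}$. Also $\sum_{d\mid r^\infty}|\lambda(d)|d^{-1/2}\ll r^\eps$. Hence \eqref{GRH1} shows that
\[
\sum_{\psi\bmod r}|\mathcal D_\psi(s)|\ll r^{1/2}T^\eps
\]
for $\re s\ge\frac12+\eps$ and $|\im s|\le T^3$, at distance $\gg1/\LL$ from the poles. We apply Perron's formula on $\re s=c$, truncated at height $T^3$, with error $O(T^\eps)$. Moving the line to $\re s=\frac12+\eps$ gives the lemma.
\end{proof}

\begin{corollary}\label{cor:error}
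Formula \eqref{residues} holds.
\end{corollary}

\begin{proof}
In Lemma \ref{lem:transform}, apply Lemma \ref{lem:additive} with $r=qk$ and $x_a=qkT_a/2\pi$ for $a=1,2$. The total error is
\[
\ll\sum_{k\le T^{1/2-\delta}}k^{-1}(k^2T)^{1/2}T^\eps\ll T^{1-\delta+\eps}.
\]
The main terms take the stated form because
\[
\frac{x_2^s-x_1^s}s=\frac{qk}{2\pi}\int_{T_1}^{T_2}\Big(\frac{qkt}{2\pi}\Big)^{s-1}dt.\qedhere
\]
\end{proof}

\section{Optimization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:prop}, it remains to minimize \eqref{S}. For given $c_1$ the best choice is $c_2=(1-c_1)/2$, and then
\[
\mathcal S=(1-c_1)^2\Big(1-\frac{\ell^2}4\Big)+\frac{c_1^2}\theta .
\]
The minimum of this over $c_1$ is
\begin{equation}\label{final}
\Big(1+\theta+\frac{\ell^2}{4-\ell^2}\Big)^{-1}.
\end{equation}
Let $\theta\to\frac12$ and $\vartheta\to1$, so that $\ell\to\frac12$. The weights tend to $c_1=\frac{15}{47}$ and $c_2=\frac{16}{47}$, and \eqref{final} tends to
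\[
\Big(1+\frac12+\frac1{15}\Big)^{-1}=\frac{30}{47}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hurwitz}]
We use Gonek's reduction \cite{Gon81} to common zeros. Let $q\in\{3,4\}$ be the denominator of $a$, let $p$ be the prime dividing $q$, and let $\chi$ be the nonprincipal character modulo $q$. With $L_1=\zeta$ and $L_2=L(\cdot,\chi)$,
\[
2q^{-s}\zeta(s,a)=(1-p^{-s})L_1(s)\pm L_2(s).
\]
By the functional equations, $L_j(\frac12+it)=e^{-i\phi_j(t)}Z_j(t)$ with $\phi_j,Z_j$ real-valued and real-analytic, and $\phi_2'-\phi_1'=\frac12\log q+O(1/t)$. The critical zeros of $\zeta(s,a)$ thus correspond to the real zeros of
\[
Y=bZ_1\pm Z_2,\qquad b(t)=(1-p^{-1/2-it})e^{i(\phi_2(t)-\phi_1(t))}.
\]
For large $t$ the derivative of $\arg b$ is bounded, and it is at least
\[
\frac{\log q}2-\frac{\log p}{\sqrt p+1}+O\Big(\frac1t\Big)>0 .
\]
So $\im b$ has $O(T)$ zeros in $[0,T]$, counted with multiplicity. Now $\im Y=Z_1\im b$ and $\im(\overline bY)=\mp Z_2\im b$. At each point, therefore, the order of $Y$ is at most $\min(m_1,m_2)$ plus the order of $\im b$. The number of critical zeros is at most $C(T)+O(T)$, and Theorem \ref{thm:main} applies.
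\end{proof}

Formula \eqref{final} separates the roles of the two pieces in \eqref{X}. Setting $\ell=0$ leaves the mollifier alone and recovers the bound $\frac23$ of \cite{CGG87}. Letting $\theta\to0$ and $\vartheta\to1$ leaves the long polynomial alone and gives $\frac34$. Together they do as well as the argument of \cite{CGG87} would with a mollifier of length $T^{17/30}$, although no mollifier longer than $T^{1/2}$ is used.

\end{document}
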